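# Optimal growth in Lipschitz estimates for Hamilton–Jacobi equations with Ornstein–Uhlenbeck drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chasseigne, Ley and Nguyen proved Lipschitz estimates, uniform in the discount and in time, for Lipschitz data of exponential growth. They left open whether that growth is optimal. For second-order equations we give a necessary and sufficient integral test on the growth. For nonlocal equations we find the exact moment condition for exponential growth, and the threshold $\exp(|x|\log|x|/J)$ for jumps of maximal size $J$. For order greater than one the source need only be continuous, and the gradient bounds improve by a sharp power of $|x|$. For order at most one we prove the estimate for every strength of the drift, under a Dini condition that is optimal for the fractional Laplacian.

## 1. Introduction

We study

$$\partial_tu+\lambda u-\mathcal Fu+b(x)\cdot Du+H(x,Du)=0\quad\text{in }\mathbb R^N\times(0,T),\qquad\lambda\ge0.\tag{1}$$

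The source term is included in $H$. A *stationary* solution is one that does not depend on $t$.

A *weight* is a continuous, nondecreasing, unbounded function $g:[0,\infty)\to[1,\infty)$. We identify functions of $r$ with functions of $|x|$. Throughout, $b$ and $H$ are continuous and, for some $\alpha>0$, $K\ge0$ and weight $g$,

$$(b(x)-b(y))\cdot(x-y)\ge0,\qquad b(x)\cdot x\ge\alpha|x|^2,\qquad |H(x,p)|\le K|p|+g(x).\tag{2}$$

**Local case.** Here $\mathcal Fu=\operatorname{tr}(A(x)D^2u)$, with $0<\rho I\le A\le\Lambda I$ and $|A(x)-A(y)|\le L|x-y|^\theta$ for some $\theta>0$. We may assume $\theta\le1/2$, and we set $\beta=2$, $\gamma=1$.

**Nonlocal case.** Here

$$\mathcal Fu(x)=\int\big[u(x+z)-u(x)-\mathbf 1_{B_1}(z)Du(x)\cdot z\big]\nu(dz),$$

where $\nu$ is a Lévy measure. For a unit vector $e$, let $\Gamma(e,\eta,s)=\{|z|\le s:\ |z|^2-(z\cdot e)^2\le\eta|z|^2\}$. For some $\beta\in(0,2)$ and $c>0$ we assume

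$$\int_{\Gamma(e,\eta,s)}|z|^2\,\nu(dz)\ge c\,\eta^{(N-1)/2}s^{2-\beta}\qquad(|e|=1,\ 0<\eta,s<1).\tag{3}$$

This is the cone condition of [BCCI], in the form in which it is used in [CLN]. We set $\gamma=(N+1)/2$. Under the stronger condition $\nu\ge c|z|^{-N-\beta}dz$ on $B_1$, we set $\gamma=1$ instead.

Solutions are viscosity solutions [CIL, BI], continuous on $\mathbb R^N\times[0,T]$. Growth conditions are uniform in $t$.

### Previous results

Fujita, Ishii and Loreti [FIL] treated subcritical Gaussian weights when $\mathcal F=\Delta$, $b=\alpha x$ and $H=H_0(p)-f(x)$, with $H_0$ Lipschitz.

For general sublinear Hamiltonians, the best result I know is that of Chasseigne, Ley and Nguyen [CLN, Theorems 2.1 and 3.1]. They prove $|Du|\le Ce^{\mu|x|}$, uniformly in $\lambda$ and $T$, when the source satisfies $|Df|\le Ce^{\mu|x|}$. They assume either that $A$ is Lipschitz, or that $\beta>1$ and $\int_{|z|\ge1}e^{\mu|z|}d\nu<\infty$. Their hypotheses imply (2) with $g=Ce^{\mu r}$, after moving $b(0)\cdot p-f$ into $H$. For $\beta\le1$ they require $\alpha$ to be large.

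There is later work in related settings:

- Hu and Lemonnier [HL] treat local equations with polynomial growth.
- Porretta [P] proves Lyapunov-weighted oscillation estimates for linear equations, and Liang and Wang [LiW] prove linear gradient estimates with Hölder drift.
- For bounded solutions, [CGT] treats $\beta=1$ with Hölder data, and [CLLT] treats coercive superlinear Hamiltonians.

To my knowledge, none of these determines the optimal growth for (1).

### What is new

1. In the local case we characterize the admissible weights exactly (Theorem 1).
2. In the nonlocal case we give a growth condition that is sharp on the exponential and $e^{\mu r\log r}$ scales (Theorems 2 and 5).
3. For $\beta>1$ the source need only be continuous. Under the hypotheses of [CLN], the stationary bound improves from $e^{\mu|x|}$ to $(1+|x|)^{1/\beta-1}e^{\mu|x|}$, which is sharp for $N\ge2$.
4. For $\beta\le1$ and sublinear Hamiltonians satisfying a Dini condition, no largeness of $\alpha$ is needed (Theorem 3).

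The proofs use the Ishii–Lions method [IL]. The test function $V(x)+V(y)+\psi(|x-y|)$ comes from [EGZ, P], and its multiplicative version from [CLN]. The couplings are adapted from [PW, BCCI, LuW].

## 2. Results

Constants $C,c>0$ depend only on $N,\alpha,K,g$ and on $(\rho,\Lambda,L,\theta)$ or $(\nu,\beta,\delta,\omega)$, where $\delta$ and $\omega$ are introduced below. They never depend on $\lambda$, $T$ or $u$.

**Theorem 1 (local case).** *Put*

$$m(r)=r^{N-1}\exp\Big(-\frac{\alpha r^2/2-Kr}{\Lambda}\Big).$$

*(a) Suppose $\int_0^\infty gm\,dr<\infty$, and put*

$$U(r)=1+\int_1^{\max(r,1)}\frac1{m(s)}\int_s^\infty g(t)m(t)\,dt\,ds.$$

*Every stationary solution with $|x|m(x)u(x)\to0$ at infinity satisfies $|\lambda u(0)|\le C$, $|u-u(0)|\le CU$, and*

$$\operatorname{Lip}(u;B_R)\le C\Big(\frac{U(R+\ell)}\ell+\ell\,g(R+\ell)\Big)\qquad(R\ge1,\ 0<\ell\le1).\tag{4}$$

*Such a solution exists for every $\lambda>0$. The ergodic problem $\bar c-\mathcal Fv+b\cdot Dv+H(x,Dv)=0$ has a solution $(\bar c,v)$ with $|v|\le CU$.*

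*(b) Suppose $\int_0^\infty gm\,dr=\infty$, and consider*

$$\lambda u-\Lambda\Delta u+\alpha x\cdot Du-K|Du|=f.\tag{5}$$

*There are bounded $C^2$ solutions $u_n$, with $\lambda_n\in(0,1)$ and $0\le f_n\le g$, such that $\operatorname{Lip}(u_n;B_1)\to\infty$.*

*For the fixed source $f=g$, any solutions $u^\lambda$ that are each bounded below satisfy $\operatorname{osc}_{B_1}u^\lambda\to\infty$ as $\lambda\to0$. The corresponding ergodic problem has no solution bounded below.*

For example, the growth $r^{-N}(\log r)^{-p}e^{(\alpha r^2/2-Kr)/\Lambda}$ is admissible exactly when $p>1$.

In the nonlocal case put

$$U(r)=1+\int_0^r\frac{g(s)}{1+s}\,ds.$$

The growth condition is that, for some $\delta\in(0,1]$,

$$\Theta(r):=\int\min(1,|z|^2)\big[U(r+\delta+|z|)-U(r)\big]\nu(dz)=o(g(r))\quad\text{as }r\to\infty.\tag{T}$$

Call $u$ *tempered* if $u=o(\tilde U)$, where $\tilde U$ is associated with some weight $\tilde g$ satisfying (T). The constants do not depend on $\tilde g$. In Section 6 we check the following facts.

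- If $g$ is *submultiplicative*, meaning $g(r+s)\le Cg(r)g(s)$, then (T) is equivalent to $\int_{|z|\ge1}U\,d\nu<\infty$. When this holds, every $u=O(U)$ is tempered.
- Let $J=\sup\{|z|:z\in\operatorname{supp}\nu\}\in(0,\infty]$. Then $g=(1+r)^{\mu r}$ satisfies (T) if $\mu J<1$.
- The solutions considered in [CLN] are tempered.

**Theorem 2 (order $1<\beta<2$).** *Assume (T). Every tempered stationary solution satisfies $|\lambda u(0)|\le C$ and*

$$\operatorname{Lip}(u;B_R)\le C\Big(\frac{U(R+\delta)}\ell+\ell^{\beta-1}g(R+\delta)\Big)\qquad(R\ge1,\ 0<\ell\le1).\tag{6}$$

**Theorem 3 (order $0<\beta\le1$).** *Let $g$ be submultiplicative, with $\int_{|z|\ge1}(g+U)\,d\nu<\infty$. Let $H$ be $K$-Lipschitz in $p$ and satisfy, for $x\neq y$,*

$$|H(x,p)-H(y,p)|\le\omega(|x-y|)\big(2K|p|+g(x)+g(y)\big).$$

*Here $\omega:(0,\infty)\to(0,1]$ is concave and nondecreasing, and*

$$\int_0^1\big(\omega(r)r^{\beta-1}\big)^{1/\gamma}\,\frac{dr}r<\infty.\tag{7}$$

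*Then, for every $\alpha>0$, every tempered stationary solution satisfies $|\lambda u(0)|\le C$ and $\operatorname{Lip}(u;B_R)\le C(g+U)(R)$.*

Condition (7) allows every Hölder exponent greater than $1-\beta$. Unlike [CLN, Theorem 2.2], Theorem 3 does not allow the Lipschitz constant in $p$ to grow like $|x|$, since such a Hamiltonian can cancel the drift.

**Theorem 4 (evolution).** *Let $u$ solve (1) in the same growth classes, and let $u_0=u(\cdot,0)$.*

*(a) Under the hypotheses of Theorem 1(a) or 2, suppose $|u_0|\le U$. Then (4) or (6), respectively, holds for $u(\cdot,t)$ for all $t\ge1$. It holds for all $t\ge0$ after adding $C\operatorname{Lip}(u_0;B_{R+\ell})$ or $C\operatorname{Lip}(u_0;B_{R+\delta})$, respectively.*

*(b) Under the hypotheses of Theorem 3, suppose $|u_0|\le g+U$ and $\operatorname{Lip}(u_0;B_R)\le(g+U)(R)$ for all $R$. Then the Lipschitz bound of Theorem 3 holds for all $t\ge0$.*

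**Theorem 5 (sharpness in the nonlocal case).** *Consider bounded smooth solutions of $\lambda u-\mathcal Fu+\alpha x\cdot Du=f$, with $\lambda\in(0,1]$, $f\in C_b^\infty$ and $0\le f\le g$.*

*(a) The quantity $|Du(0)|$ is unbounded over this family if $g=e^{\mu r}$ and (T) fails, or if $g=(1+r)^{\mu r}$ and $\mu J>1$. In particular, Gaussian growth is never admissible.*

*(b) If $g$ is submultiplicative, (T) fails and $\int_{|z|\ge1}\log|z|\,d\nu<\infty$, then $\lambda u(0)$ is unbounded.*

*(c) If $\nu=|z|^{-N-\beta}dz$ and (7) fails with $\gamma=1$, then $|Du(0)|$ is unbounded even over sources $0\le f\le1$ with modulus $\omega$. Taking $\omega\equiv1$ shows that Theorem 2 is false for $\beta\le1$.*

The case $\mu J=1$ is left open, and (T) is not claimed to be necessary for arbitrary weights.

The main examples are as follows.

| Case | $g$ | Admissible exactly when | Size of $U$ | $\ell$ | Bound on $\operatorname{Lip}(u;B_R)$ |
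|---|---|---|---|---|---|
| local | $e^{\mu r}$ | always | $g/r$ | $R^{-1/2}$ | $CR^{-1/2}e^{\mu R}$ |
| local | $e^{\mu r^2}$ | $\mu<\alpha/(2\Lambda)$ | $g/r^2$ | $R^{-1}$ | $CR^{-1}e^{\mu R^2}$ |
| $1<\beta<2$ | $e^{\mu r}$ | $\int_{\lvert z\rvert\ge1}\lvert z\rvert^{-1}e^{\mu\lvert z\rvert}d\nu<\infty$ | $g/r$ | $R^{-1/\beta}$ | $CR^{1/\beta-1}e^{\mu R}$ |

Section 7 shows that these three rates cannot be improved when $N\ge2$.

## 3. A doubling inequality

Set $\omega\equiv1$ when $\beta>1$. Then (7) holds in all the cases of Theorems 1–3, and so does

$$H(y,p-q')-H(x,p+q)\le K(|q|+|q'|)+\omega(|x-y|)\big(2K|p|+g(x)+g(y)\big).\tag{8}$$

A *gauge* is a nonnegative, continuous, nondecreasing function $\chi$ of $|x|$. In the nonlocal case we also require $\int_{|z|\ge1}\chi(R+|z|)\,d\nu<\infty$ for all $R$. Where $\chi$ is $C^2$, put

$$\mathcal L\chi=\mathcal F\chi+(K-\alpha|x|)|D\chi|.$$

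Since $D\chi(x)$ is a nonnegative multiple of $x$, the operator $\mathcal L$ is additive on gauges, and $b\cdot D\chi\ge\alpha|x||D\chi|$.

Let $\psi\ge0$ be continuous, concave and nondecreasing on $[0,\infty)$. For $a\ne0$, write $r=|a|$ and $e=a/r$.

In the local case let $\sigma=(A-\frac\rho2I)^{1/2}$. The square root is Lipschitz on matrices $\ge\frac\rho2I$, so $\operatorname{tr}[(\sigma(x)-\sigma(y))^2]\le C_A|x-y|^{2\theta}$. Define

$$\mathcal G\psi(a)=2\rho\psi''(r)+(C_Ar^{2\theta-1}+2K)\psi'(r).$$

In the nonlocal case, a *pairing* is a finite nonnegative measure $\pi$ on pairs $(z,z')\in B_1\times B_1$ with two properties:

- Writing $h=z-z'$, we have $|z|+|z'|\le4|h|$ almost everywhere.
- The sum $\pi^\sharp$ of its two marginals, restricted to $\mathbb R^N\setminus\{0\}$, vanishes near $0$ and satisfies $\pi^\sharp\le\nu$.

Put $\delta_h^2\psi(a)=\psi(|a+h|)+\psi(|a-h|)-2\psi(r)$, and

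$$\mathcal G_\pi\psi(a)=\int\delta_h^2\psi(a)\,d\pi+2K\omega(r)\psi'(r),\qquad\mathcal G\psi=\inf_\pi\mathcal G_\pi\psi.$$

**Lemma 1.** *Let $u$ solve (1), with $|u|$ bounded by a gauge. Let $W,\chi$ be gauges and $0\le k\in C^1[0,T)$. Suppose that*

$$\Psi=u(x,t)-u(y,t)-\psi(|x-y|)\big(W(x)+W(y)\big)-\chi(x)-\chi(y)-k(t)$$

*has a positive global maximum at $(x,y,t)$ with $0<t<T$. Then $a=x-y\ne0$. Suppose that $\psi$ is $C^2$ near $r$, and that $W,\chi$ are $C^2$ near $x$ and $y$.*

*(i) If $W\equiv1/2$, then*

$$k'(t)\le\mathcal G\psi(a)+\sum_{\xi=x,y}(\mathcal L\chi+g)(\xi).$$

*(ii) In the nonlocal case, suppose that $\psi$ is Lipschitz and $|DW(\xi+z)|\le C_WW(\xi)$ for all $\xi$ and $|z|\le1$. Put $S=W(x)+W(y)$. Then, for every pairing $\pi$,*

$$k'(t)\le S\Big(\mathcal G_\pi\psi(a)+8C_W\operatorname{Lip}(\psi)\int|h|^2d\pi\Big)+\sum_{\xi=x,y}\big(\psi(r)\mathcal LW+\mathcal L\chi+\omega(r)g\big)(\xi).$$

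*Proof.* Let $\Phi(x,y)$ be the spatial part of the test function. Then $p_x:=D_x\Phi=p+q$ and $p_y:=-D_y\Phi=p-q'$, where

$$p=S\psi'(r)e,\qquad q=\psi(r)DW(x)+D\chi(x),\qquad q'=\psi(r)DW(y)+D\chi(y).$$

Let $\mathcal R=b(y)\cdot p_y-b(x)\cdot p_x+H(y,p_y)-H(x,p_x)$. By (2) and (8),

$$\mathcal R\le(K-\alpha|x|)|q|+(K-\alpha|y|)|q'|+\omega(r)\big(2KS\psi'(r)+g(x)+g(y)\big).\tag{9}$$

The term $\lambda(u(x,t)-u(y,t))$ is nonnegative and will be dropped.

*Local case.* By the parabolic theorem of sums [CIL, Theorem 8.3], for each $\varepsilon>0$ there are symmetric $X,Y$ with

$$\operatorname{diag}(X,-Y)\le D^2\Phi+\varepsilon(D^2\Phi)^2,\qquad k'(t)\le\operatorname{tr}(A(x)X-A(y)Y)+\mathcal R.$$

Let $O=I-2e\otimes e$. The nonnegative matrix

$$\binom{\sigma(x)}{\sigma(y)}\binom{\sigma(x)}{\sigma(y)}^{T}+\frac\rho2\binom IO\binom IO^{T}$$

has diagonal blocks $A(x)$ and $A(y)$. Taking the trace of the matrix inequality against it gives

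$$\operatorname{tr}(A(x)X-A(y)Y)\le\mathcal F\chi(x)+\mathcal F\chi(y)+\operatorname{tr}\big[\big((\sigma(x)-\sigma(y))^2+2\rho\,e\otimes e\big)Z\big]+o(1)$$

as $\varepsilon\to0$, where $Z=\psi''e\otimes e+\frac{\psi'}r(I-e\otimes e)\le\frac{\psi'}rI$. The last trace is at most $2\rho\psi''+C_Ar^{2\theta-1}\psi'$. With (9), this proves (i).

*Nonlocal case.* Put

$$d_\xi(z)=u(\xi+z,t)-u(\xi,t)-\mathbf 1_{B_1}(z)\,p_\xi\cdot z\qquad(\xi=x,y).$$

On a small compact neighbourhood of $(x,y,t,t)$, maximize

$$u(x',t')-u(y',s')-\Phi(x',y')-k(t')-n(t'-s')^2-|x'-x|^4-|y'-y|^4-(t'-t)^2.$$

The maximizers tend to $(x,y,t,t)$ as $n\to\infty$. Write the two viscosity inequalities there, using the test functions for $|z|\le\kappa$ and $u$ for $|z|>\kappa$. Subtract them and let $n\to\infty$. Dominated convergence gives

$$k'(t)\le\mathcal R+\int_{|z|>\kappa}(d_x-d_y)\,d\nu+o(1)\qquad(\kappa\to0).\tag{10}$$

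By global maximality, $d_x(z)-d_y(z')\le Q(z,z')$, where

$$Q(z,z')=\Phi(x+z,y+z')-\Phi(x,y)-\mathbf 1_{B_1}(z)D_x\Phi\cdot z-\mathbf 1_{B_1}(z')D_y\Phi\cdot z'.$$

For small $\kappa$, split $\nu=(\nu-\pi^\sharp)+\pi^\sharp$. Since $d_x(0)=d_y(0)=0$,

$$\int(d_x-d_y)\,d\pi^\sharp=\int\big[d_x(z)-d_y(z')+d_x(z')-d_y(z)\big]d\pi.$$

Hence the integral in (10) is at most

$$\int_{|z|>\kappa}Q(z,z)\,d\nu+\int\big[Q(z,z')+Q(z',z)-Q(z,z)-Q(z',z')\big]d\pi.$$

The first term tends to $\sum_{\xi=x,y}(\psi(r)\mathcal FW+\mathcal F\chi)(\xi)$.

In the second term, the linear parts and the terms in $\chi$ cancel. With $S(z,z')=W(x+z)+W(y+z')$, its integrand is

$$\big(\psi(|a+h|)-\psi(r)\big)S(z,z')+\big(\psi(|a-h|)-\psi(r)\big)S(z',z).$$

In case (i) this equals $\delta_h^2\psi(a)$. In case (ii), $S(z,z')$ and $S(z',z)$ differ from $S$ by at most $4C_W|h|S$. The integrand is then at most $S(\delta_h^2\psi(a)+8C_W\operatorname{Lip}(\psi)|h|^2)$. Now use (9) and (10). ∎

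## 4. Two concave profiles

Put

$$w(r)=\big(\omega(r)r^{\beta-1}\big)^{1/\gamma},\qquad E(r)=\int_0^rw(t)\frac{dt}t,\qquad\Omega=E^\gamma.$$

When $\beta>1$, $\Omega(\ell)$ is a constant multiple of $\ell^{\beta-1}$. Concavity and monotonicity of $\omega$ give $w(t)\ge cw(r)$ for $r/2\le t\le3r/2$. Therefore $w(r)\le CE(r)$, and in particular $\omega(r)r^{\beta-1}\to0$ as $r\to0$.

**Lemma 2.** *(a) There is $\ell_0\in(0,1]$ with the following property. For $\ell\le\ell_0$ there is a concave $\psi_\ell$, of class $C^2$ on $(0,\ell)$, with $\psi_\ell(0)=0$, $1\le\psi_\ell'\le2$, and*

$$\mathcal G\psi_\ell(a)\le-c\,\omega(r)/\Omega(\ell)\qquad(0<r\le\ell/2).$$

*In the nonlocal case this bound holds for $\mathcal G_\pi\psi_\ell(a)$, for a pairing with $\int|h|^2d\pi\le Cr^{2-\beta}$.*

*(b) There is a continuous, concave, increasing $\psi_*:[0,\infty)\to[0,1]$, smooth on $(0,\infty)$, with $\sup_{0<|a|\le R}\mathcal G\psi_*(a)<0$ for every $R$.*

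*Proof.* We begin with two facts for the nonlocal case.

First, for $|e|=1$, $\eta\in(0,1)$ and $0<s\le1/3$, there is a pairing with

$$h\in\Gamma(e,\eta,s)\ \text{ a.e.},\qquad\int|h|^2d\pi=c_0\,\eta^{\gamma-1}s^{2-\beta}.\tag{11}$$

It suffices to obtain "$\ge$", since we can then scale $\pi$ down.

- Under (3), take $\pi=\nu|_{\Gamma(e,\eta,s)\setminus B_\kappa}\otimes\delta_0$ with $\kappa$ small.
- Under the density bound, take the image of $c's^{-N-\beta}\mathbf 1_{B(se,s/2)}dz$ under $z\mapsto(z,z+se)$. Its marginals live on disjoint balls, and their sum is at most $\nu$ for small $c'$.

Second, if $\eta\le1/8$, $h\in\Gamma(e,\eta,r/2)$ and $\psi$ is $C^2$ on $[r/2,3r/2]$, then

$$\delta_h^2\psi(a)\le|h|^2\sup_{r/2\le t\le3r/2}\Big(\frac12\psi''(t)+4\eta\frac{\psi'(t)}t\Big).\tag{12}$$

Indeed, for $|s|\le1$, the component of $h$ orthogonal to $a+sh$ has length $|h\wedge a|/|a+sh|\le2\sqrt\eta\,|h|$. So the right side of (12) bounds the second derivative of $s\mapsto\psi(|a+sh|)$. Integrate against $1-|s|$.

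*(a), nonlocal case.* Let $\psi_\ell'(t)=2-E(\min(t,\ell))/E(\ell)$, so that $\psi_\ell''(t)=-w(t)/(tE(\ell))$ on $(0,\ell)$. For $r\le\ell/2$, take $\eta=c_1w(r)/E(\ell)$. For a small fixed $c_1$, we have $\eta\le1/8$ and $w(t)/(2E(\ell))\ge10\eta$ on $[r/2,3r/2]$.

The supremum in (12) is then at most $-\eta/r$. By (11) with $s=r/2$,

$$\mathcal G_\pi\psi_\ell(a)\le-c\eta^\gamma r^{1-\beta}+4K\omega(r)=\omega(r)\Big(4K-\frac{c'}{\Omega(\ell)}\Big).$$

Since $\Omega(\ell)\to0$ as $\ell\to0$, the claim follows.

*(a), local case.* Let $\psi_\ell'(t)=2-\min(t/\ell,1)^{2\theta}$. For small $\ell$ and $r\le\ell/2$,

$$\mathcal G\psi_\ell\le r^{2\theta-1}\big(-4\rho\theta\ell^{-2\theta}+2C_A+4K\big)\le-2\rho\theta/\ell.$$

*(b)* Let $\tau=\beta/4$, $\phi(r)=r^\tau+r$ and $\psi_*=1-e^{-M\phi}$, with $M\ge1$ to be chosen. As $r\to0$,

$$\mathcal G\phi\le-cr^{\tau-\beta}+o(r^{\tau-\beta}).$$

This is immediate in the local case. In the nonlocal case it follows from (11) and (12) with $\eta=\tau(1-\tau)/32$, together with $\omega(r)r^{\beta-1}\to0$.

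Fix $r_0\le1/2$ such that $\mathcal G\phi\le-1$ for $r\le r_0$. For these $r$, concavity of $s\mapsto1-e^{-Ms}$ gives $\mathcal G\psi_*\le Me^{-M\phi}\mathcal G\phi\le-e^{-M\phi}$.

For $r\ge r_0$ we have $1\le\phi'\le C$. In the local case this gives $\mathcal G\psi_*\le Me^{-M\phi}(C-2\rho M)$.

In the nonlocal case take (11) with $\eta=1/8$ and $s=r_0/2$. Every pairing satisfies

$$\int_{|h|\le s_1}|h|^2d\pi\le2\int_{|z|\le4s_1}|z|^2d\nu.$$

So, for a small $s_1>0$ independent of $a$, the restriction of $\pi$ to $\{|h|>s_1\}$ is a pairing of mass at least $c$. For these $h$ we have $|h\cdot e|\ge\frac34|h|$ and $|h|\le r/2$. Hence one of $|a\pm h|$ is at most $r-s_1/2$. For large $M$ it follows that

$$\mathcal G\psi_*\le e^{-M\phi(r)}\big(c(2-e^{Ms_1/2})+CM\big).$$

In both cases, a large $M$ gives $\mathcal G\psi_*\le-e^{-M\phi(r)}$ for all $r>0$. ∎

## 5. Oscillation and interior estimates

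**Proposition 3.** *Let $V\ge1$ and $V_*$ be $C^2$ gauges, with $V_*$ unbounded. Suppose that $\mathcal LV\le-2g$ and $\mathcal LV_*\le0$ outside a ball. Let $u=o(V_*)$ solve (1), and suppose that $u$ is stationary or $|u_0|\le V$. Then*

$$u(x,t)-u(y,t)\le V(x)+V(y)+C.$$

*In the stationary case, also $|\lambda u(0)|\le C$. The constant depends on $V$ but not on $V_*$.*

*Proof.* Since $g\to\infty$, there are $C_0,R_0>0$ such that $\mathcal LV+g\le C_0$ everywhere and $\mathcal LV+g\le-C_0-1$ outside $B_{R_0}$. Choose $P>0$ with $P\mathcal G\psi_*\le-2C_0-1$ for $0<|a|\le2R_0$. Distinguishing whether or not both points lie in $B_{R_0}$, we get

$$P\mathcal G\psi_*(x-y)+\sum_{\xi=x,y}(\mathcal LV+g)(\xi)\le-1\qquad(x\ne y).$$

In Lemma 1(i), take $\psi=P\psi_*$ and $\chi=V+\varepsilon V_*$. Take $k=0$ in the stationary case, and $k=\varepsilon/(T-t)$ otherwise.

A positive supremum of $\Psi$ would be attained at a point with $0<t<T$. This would give $0\le-1+2\varepsilon\sup\mathcal LV_*$, which is false for small $\varepsilon$. So $\Psi\le0$, and letting $\varepsilon\to0$ proves the first claim.

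In the stationary case, $u-2V$ now tends to $-\infty$ whenever $V$ is unbounded, as it is in all our applications. (In general, add $\varepsilon V_*$ to $2V$ and let $\varepsilon\to0$.) At a global maximum point $x_0$,

$$\lambda u(0)\le\lambda u(x_0)\le2\mathcal LV(x_0)+g(x_0)\le C.$$

The lower bound is symmetric. ∎

Fix a smooth nondecreasing $\zeta$ with $\zeta=0$ on $(-\infty,0]$ and $\zeta=1$ on $[1,\infty)$. The next estimate does not depend on the size of $b$, because its cutoff is a gauge.

**Proposition 4.** *Let $\beta>1$, and let a solution satisfy $u(x,t)-u(y,t)\le V(x)+V(y)$ for a gauge $V\ge1$. Let $R\ge1$, $0<d\le1$ and $0<\ell\le\ell_0$. Put*

$$M=V(R+2d),\qquad\mathcal T=\int_{|z|\ge d}\big[V(R+d+|z|)-M\big]\nu(dz),$$

*with $\mathcal T=0$ in the local case. Then, for $t\ge\ell^\beta$,*

$$\operatorname{Lip}(u(\cdot,t);B_R)\le C\Big[\frac M\ell+\ell^{\beta-1}\Big(\frac M{d^2}+\mathcal T+g(R+d)\Big)\Big].\tag{13}$$

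*The bound holds for all $t\ge0$ after adding $2\operatorname{Lip}(u_0;B_{R+d})$.*

*Proof.* In Lemma 1(i), take $\psi=P\psi_\ell$ with $P\ge4M/\ell$, and

$$\chi=2M\zeta\Big(\frac{|x|-R}d\Big)+2(V-M)_+,\qquad k=2M\Big(1-\frac t{\ell^\beta}\Big)_+^2+\frac\varepsilon{T-t}.$$

We have $\chi=0$ on $B_R$ and $\chi\ge2V$ outside $B_{R+d}$. By considering the larger of $|x|$ and $|y|$, we see that $\Psi>0$ forces $x,y\in B_{R+d}$. There $u(x,t)-u(y,t)\le2M$, so $\Psi>0$ also forces $r<\ell/2$ and $t>0$.

On $B_{R+d}$ the gauge $\chi$ is smooth, and $\mathcal L\chi\le CM/d^2+2\mathcal T$. At a positive maximum, Lemmas 1(i) and 2(a) would give

$$-4M\ell^{-\beta}\le-cP\ell^{1-\beta}+CM/d^2+4\mathcal T+2g(R+d).$$

This is false when $P$ is a large constant times the bracket in (13). Thus $\Psi\le0$, and (13) follows as $\varepsilon\to0$.

For the last claim, omit the first term of $k$ and also require $P\ge\operatorname{Lip}(u_0;B_{R+d})$. This again excludes $t=0$. ∎

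## 6. Proofs of the estimates

### The local case: Theorems 1(a) and 4(a)

Put $j=-m'/m=(\alpha r-K)/\Lambda-(N-1)/r$. A $C^2$ gauge satisfies $\mathcal F\chi\le\Lambda((\chi'')_++(N-1)\chi'/r)$, so

$$\mathcal L\chi\le\Lambda\big((\chi'')_+-j\chi'\big).$$

For $r>1$ we have $U''=jU'-g$. Hence $\mathcal LU\le-\Lambda\min(g,jU')$.

Since $j'/j^2\to0$, l'Hôpital's rule gives $\int_r^\infty m\sim m/j$. As $g$ is nondecreasing, $jU'\ge g/2$ for large $r$. So a large multiple of $1+\int_0^r\zeta(s-1)U'(s)\,ds$ is a $C^2$ gauge $V$ with $U\le V\le CU$ and $\mathcal LV\le-2g$ outside a ball.

Let $V_*=\int_0^r\zeta(s-1)m(s)^{-1}ds$. For large $r$ we have $V_*''=jV_*'\ge0$, so $\mathcal LV_*\le0$. Also $V_*\sim1/(jm)$, so the growth hypothesis on $u$ says exactly that $u=o(V_*)$.

Proposition 3 now gives the bounds on $\lambda u(0)$ and on the oscillation. Apply Proposition 4 with the gauge $CU$, taking both of its parameters $d,\ell$ equal to $\ell_0\ell/2$. This gives (4) and its evolution version.

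*Existence.* Let $\lambda>0$ and $p>N$. For $v\in C^1(\bar B_n)$, solve

$$\lambda u-\mathcal Fu+b\cdot Du=-H(x,Dv),\qquad u|_{\partial B_n}=0,$$

in $W^{2,p}(B_n)$ [GT, Theorem 9.15]. This defines a continuous compact map $\mathcal S$ on $C^1(\bar B_n)$.

If $u=s\mathcal Su$ with $s\in[0,1]$, then by Bony's maximum principle $u$ is a viscosity solution with Hamiltonian $sH$. Testing with $\pm V$ gives $|u|\le V+C/\lambda$. The global $W^{2,p}$ estimate and interpolation then bound $u$ in $C^1(\bar B_n)$, so Schaefer's theorem gives a fixed point.

By interior $W^{2,p}$ estimates, a subsequence converges as $n\to\infty$ to an entire solution $u^\lambda=O(U)$. It belongs to the required class because $U'/V_*'\to0$. Finally, (4), the Arzelà–Ascoli theorem and stability of viscosity solutions give an ergodic pair as a subsequential limit of $(\lambda u^\lambda(0),u^\lambda-u^\lambda(0))$. ∎

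### A nonlocal Lyapunov function

Assume (T), with any $\beta\in(0,2)$. Let $\varsigma$ be a smooth probability density supported in $(0,\delta/2)$, and put

$$V_0(r)=\int U(r+s)\varsigma(s)\,ds,\qquad V_1(r)=V_0(2)+\int_0^r\zeta(s-1)V_0'(s)\,ds.\tag{14}$$

Then $V_1$ is a $C^2$ gauge with $U\le V_1\le CU(\cdot+\delta/2)$. For $r\ge2$,

$$V_1'(r)\ge\frac{g(r)}{2+r},\qquad|V_1'(r)|+|V_1''(r)|\le C\,\frac{g(r+\delta/2)}r.$$

Let $|x|=r\ge3$. We have

$$\Theta(r)\ge c\big(U(r+\delta)-U(r)\big)\ge c\,g(r+3\delta/4)/r.$$

So $|DV_1|+|D^2V_1|\le C\Theta(r)$ on $B(x,\delta/4)$. For $|z|\ge\delta/4$, use

$$V_1(x+z)-V_1(x)\le U(r+\delta+|z|)-U(r).$$

Together these bounds give

$$\mathcal LV_1(x)\le C\Theta(r)-\frac{\alpha r}{2+r}\,g(r)\le-\frac\alpha2g(r)\qquad\text{for large }r.$$

A large multiple $V$ of $V_1$ therefore satisfies the hypothesis of Proposition 3. For a tempered solution, the same construction applied to $\tilde g$ provides $V_*$.

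### Order greater than one: Theorems 2 and 4(a)

Apply Proposition 3. Then apply Proposition 4 with the gauge $CU(\cdot+\delta/2)$, with $d=\delta/4$, and with $\ell_0\ell$ in place of $\ell$. Here $M=CU(R+\delta)$ and $\mathcal T\le C\Theta(R)\le Cg(R)$. This proves (6) and its evolution version. ∎

### The facts stated about (T)

If $g$ is submultiplicative, then

$$U(r+s)-U(r)\le Cg(r)\int_0^s\frac{g(t)}{1+r+t}\,dt\le Cg(r)U(s).$$

In particular $U(1+s)\le CU(s)$. By dominated convergence, $\int_{|z|\ge1}U\,d\nu<\infty$ implies (T). The converse is immediate.

In that case, choose $n_i\ge2^i$ with $\int_{|z|\ge1}\min(1,|z|/n_i)\,U\,d\nu\le2^{-i}$. The weight $\tilde g=g\cdot(1+\sum_i\min(1,r/n_i))$ is submultiplicative and satisfies (T), and $U=o(\tilde U)$. So every $u=O(U)$ is tempered.

If $g=(1+r)^{\mu r}$, then $\Theta(r)\le Cg(r+\delta+J)/r\le Cr^{\mu(J+\delta)-1}g(r)$. So (T) holds, for small $\delta$, when $\mu J<1$.

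Under the moment condition of [CLN], the weight $\tilde g=(1+r)e^{\mu r}$ satisfies (T), and $\tilde U\asymp e^{\mu r}$. So their solutions, which are $o(e^{\mu|x|})$, are tempered. Using the Lyapunov gauge of this weight in Propositions 3 and 4 also recovers their evolution theorem, local or nonlocal, now for merely continuous sources.

### Order at most one: Theorems 3 and 4(b)

Apply the smoothing (14) to $g$ in place of $U$, obtaining a gauge $g_1$. Submultiplicativity and $\int_{|z|\ge1}g\,d\nu<\infty$ give

$$g\le g_1\le Cg,\qquad|Dg_1|+|D^2g_1|\le Cg,\qquad\mathcal Lg_1\le Cg.$$

Let $W$ be $g_1$ plus a large multiple of $V$. Then:

- $g+U\le W\le C(g+U)$;
- $\mathcal LW\le-2g$ outside a ball, and $\mathcal LW\le C$ everywhere;
- $|DW(x+z)|\le CW(x)$ for $|z|\le1$.

Proposition 3 bounds $\lambda u(0)$ in the stationary case. In both cases it gives

$$u(x,t)-u(y,t)\le C_1\big(W(x)+W(y)\big).$$

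In Lemma 1(ii), take $\psi=P\psi_\ell$, $\chi=\varepsilon V_*$, and $k$ as in Proposition 3. Let $P=\max(1,2C_1/\ell)$.

Suppose that $\sup\Psi>0$ when $\varepsilon=0$. Then, for all small $\varepsilon>0$, $\Psi$ attains a maximum that is at least some fixed $\vartheta>0$. The choice of $P$ forces $r<\ell/2$ there. We may take $t>0$, by stationarity or by the hypothesis on $u_0$. Lemmas 1(ii) and 2(a) give

$$0\le PS\Big(-\frac{c\,\omega(r)}{\Omega(\ell)}+Cr^{2-\beta}\Big)+CPr+\omega(r)S+\varepsilon\big(\mathcal LV_*(x)+\mathcal LV_*(y)\big).$$

We have $r^{2-\beta}\le r\le\omega(r)/\omega(1)$ and $P,S\ge1$. So for a small fixed $\ell$, depending only on the data,

$$\omega(r)\le\varepsilon\big(\mathcal LV_*(x)+\mathcal LV_*(y)\big).$$

Since $\mathcal LV_*\le0$ outside a ball and $r\le1$, both points stay in a fixed ball. The inequality also forces $r\to0$ as $\varepsilon\to0$. By uniform continuity on compact sets, this contradicts $u(x,t)-u(y,t)\ge\vartheta$.

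Therefore $|u(x,t)-u(y,t)|\le2P|x-y|(W(x)+W(y))$. ∎

## 7. Sharpness

### Proof of Theorem 1(b)

For a nondecreasing radial function $v$,

$$-\Lambda\Delta v+\alpha x\cdot Dv-K|Dv|=-\Lambda(mv')'/m.$$

Put $g_n=\min(g,g(n))$, $\xi_n=1-\zeta(\cdot-n)$, and

$$c_n=\frac{\int_0^\infty g_n\xi_nm}{\int_0^\infty\xi_nm},\qquad v_n'(r)=\frac1{\Lambda m(r)}\int_0^r(c_n-g_n)\xi_nm.$$

Then $1\le c_n\le g(n)$, and $c_n\to\infty$ because $\int gm=\infty$.

The integrand defining $v_n'$ is first nonnegative and then nonpositive, and its total integral is zero. So $v_n'\ge0$, and $v_n'=0$ for $r\ge n+1$. Normalize by $v_n(n+1)=0$. Then $v_n\le0$ is a bounded $C^2$ function on $\mathbb R^N$.

The function $u_n=v_n+c_n/\lambda$ solves (5) with

$$f_n=\lambda v_n+\xi_ng_n+(1-\xi_n)c_n\le g.$$

For small $\lambda=\lambda_n$ we have $f_n\ge0$. Moreover $v_n'(1)\ge c(c_n-g(1))\to\infty$. This proves the first claim.

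Now let $\lambda>0$, and let $u^\lambda$ be a supersolution of (5) with $f=g$ that is bounded below. Test at a minimum of $u^\lambda-v_n-c_n/\lambda+\varepsilon|x|^2$. At that point,

$$\lambda(u^\lambda-v_n)-c_n\ge-\varepsilon\big(2N\Lambda+2K|x|-2\alpha|x|^2\big)\ge-C\varepsilon.$$

Letting $\varepsilon\to0$ gives $\lambda u^\lambda\ge c_n+\lambda v_n$ everywhere, for every $n$. Hence $\inf\lambda u^\lambda\to\infty$ as $\lambda\to0$.

If $u^\lambda$ is a solution, put $M=1+\operatorname{osc}_{B_1}u^\lambda$. The maximum of $u^\lambda-M|x|^2$ over $\bar B_1$ is attained in the interior, and there $\lambda u^\lambda\le g(1)+CM$. So $M\to\infty$.

Finally, an ergodic pair bounded below can be normalized so that $v\ge0$. It would give supersolutions $u^\lambda=v+\bar c/\lambda$ with $\lambda u^\lambda(0)$ bounded, a contradiction. ∎

### Proof of Theorem 5

Let $L_t$ be the Lévy process with generator $\mathcal F$, and let $Z_t=\int_0^te^{-\alpha s}dL_s$. For $f\in C_b^\infty$, the bounded smooth solution is the resolvent

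$$u(x)=\int_0^\infty e^{-\lambda t}\,\mathbb Ef(e^{-\alpha t}x+Z_t)\,dt.$$

In particular,

$$\partial_iu(0)=\int_0^\infty e^{-(\lambda+\alpha)t}\,\mathbb E\,\partial_if(Z_t)\,dt.\tag{15}$$

We use three classical facts from Sato's book [S].

1. The variable $Z_t$ is infinitely divisible, with Lévy measure $\nu_t=\int_0^t\nu(e^{\alpha s}\,\cdot)\,ds$. If $\nu$ has a logarithmic moment, then $Z_t$ converges in law to an infinitely divisible $Z_\infty$ with Lévy measure $\nu_\infty$ (Lemma 17.1 and Theorem 17.5).
2. For a submultiplicative weight $g$, an infinitely divisible law integrates $g$ if and only if its Lévy measure integrates $g$ on $\{|z|>1\}$ (Theorem 25.3).
3. If the support of the Lévy measure has radius $J\in(0,\infty]$ and $\mu J>1$, then the law does not integrate $e^{\mu|x|\log|x|}$ (Theorem 26.1).

A change of variables gives, for $0<t\le\infty$,

$$\int_{|z|>1}g\,d\nu_t=\frac1\alpha\int_{|z|>1}\int_{\max(1,e^{-\alpha t}|z|)}^{|z|}\frac{g(s)}s\,ds\,\nu(dz).\tag{16}$$

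*(a)* In both cases, $\mathbb Eg(Z_t)=\infty$ for every $t>0$. For $g=e^{\mu r}$ this follows from fact 2, because the inner integral in (16) is at least $ce^{\mu|z|}/|z|$ for large $|z|$. For $g=(1+r)^{\mu r}$ it follows from fact 3, because the support of $\nu_t$ has radius $J$.

Take $\lambda=1$. The $2N$ open cones $\{\pm x_i>|x|/(2\sqrt N)\}$ cover $\mathbb R^N\setminus\{0\}$. So one of them, say $\mathcal C=\{x_1>|x|/(2\sqrt N)\}$, satisfies

$$\int_0^\infty e^{-(1+\alpha)t}\,\mathbb E(g\mathbf 1_{\mathcal C})(Z_t)\,dt=\infty.$$

Choose $0\le\varphi_n\in C_c^\infty(\mathcal C)$ increasing to $g\mathbf 1_{\mathcal C}$, and put $f_n(x)=\int_{-\infty}^{x_1}\varphi_n(s,x')\,ds$. Inside $\mathcal C$ we have $\partial_s|(s,x')|\ge1/(2\sqrt N)$. Therefore

$$0\le f_n(x)\le2\sqrt N\int_0^{|x|}g\le Cg(x).$$

For the sources $f_n/C$, formula (15) gives $\partial_1u_n(0)\to\infty$.

*(b)* By (16) and fact 2, $\mathbb Eg(Z_\infty)=\infty$. By fact 1, $\lambda u(0)\to\mathbb Ef(Z_\infty)$ as $\lambda\to0$. Let $f$ increase to $g$.

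*(c)* Let $f_n(x_1)$ be mollifications of $\omega(x_1)\mathbf 1_{\{x_1>0\}}$. They are nondecreasing, take values in $[0,1]$ and have modulus $\omega$.

For $t\le1$, the first coordinate of $Z_t$ is symmetric $\beta$-stable, with scale comparable to $t^{1/\beta}$. Its density is therefore at least $ct^{-1/\beta}$ on $[-t^{1/\beta},t^{1/\beta}]$. By (15) and Fatou's lemma,

$$\liminf_n\partial_1u_n(0)\ge c\int_0^1t^{-1/\beta}\omega(t^{1/\beta})\,dt=c\beta\int_0^1\omega(r)r^{\beta-2}dr=\infty.\qquad∎$$

### The rates in the table

Let $N\ge2$, $b=\alpha x$ and $\lambda\le1$. Let $\mathcal F=\Delta$, or let $\nu=\mathbf 1_{B_1}|z|^{-N-\beta}dz$. Choose $\xi\in C_c^\infty(B_1)$ with $\partial_N\xi(0)=1$, and put

$$u_R(x)=R^{-1}e^{\mu R}\,\xi\big(x_1-R,\ R^{1/\beta}x'\big).$$

The functions $u_R$, $x\cdot Du_R$ and $\mathcal Fu_R$ are supported in $B(Re_1,2)$ and bounded by $Ce^{\mu R}$. In the nonlocal case this uses the symmetry of $\nu$ and $\int\min(1,R^{2/\beta}|z|^2)\,d\nu\le CR$.

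So $u_R$ solves the linear equation with a source bounded by $Ce^{\mu|x|}$, while $|Du_R(Re_1)|\ge R^{1/\beta-1}e^{\mu R}$.

For $\mathcal F=\Delta$ and $g=e^{\mu r^2}$, take $u_R=R^{-2}e^{\mu R^2}\xi(R(x-Re_1))$. Its source is bounded by $Cg$, and $|Du_R(Re_1)|\ge R^{-1}e^{\mu R^2}$. Thus all three rates are optimal.
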